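\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RP}{{\mathbb{RP}^1}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isolated Zeros of the Lyapunov Exponent]{Schr\"odinger Operators Over Subshifts of Finite Type:\\ A Short Proof That the Zeros of the Lyapunov Exponent Are Isolated}
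\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Avila, Damanik, and Zhang. If a Schr\"odinger operator is generated by a non-constant H\"older function on a subshift of finite type with a fixed point, and the ergodic measure has full support and a local product structure, then the Lyapunov exponent vanishes only on a discrete set of energies. The proof inserts finite words into a single typical sequence and studies the resulting transfer matrices as functions of the energy. It needs no approximation by periodic orbits, no continuous disintegrations, and no conformal barycenter, and the invariance principle it uses is proved along the way. The same argument shows that the zero set is finite for locally constant and for globally bunched sampling functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

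\subsection{Statement of Results}

This paper concerns the operators
$$
[H_\omega\psi](n)=\psi(n+1)+\psi(n-1)+f(T^n\omega)\psi(n),\qquad \omega\in\Omega,
$$
in $\ell^2(\Z)$, where $T$ is the shift on a subshift of finite type $\Omega$ and $f:\Omega\to\R$ is H\"older continuous. The equation $H_\omega u=Eu$ is solved by iterating the cocycle map
$$
A^E(\omega)=\begin{pmatrix}E-f(\omega)&-1\\1&0\end{pmatrix}.
$$
Its iterates are determined by $A_0^E=I_2$ and $A^E_{n+1}(\omega)=A^E(T^n\omega)A^E_n(\omega)$, $n\in\Z$. An ergodic probability measure $\mu$ on $\Omega$ gives rise to the Lyapunov exponent and its zero set,
$$
L(E)=\inf_{n\ge1}\frac1n\int\log\|A^E_n(\omega)\|\,d\mu(\omega),\qquad \CZ_f=\{E:L(E)=0\}.
$$

Proofs of Anderson localization begin by showing that $\CZ_f$ is small. For non-constant independent and identically distributed potentials it is empty, by Furstenberg's theorem \cite{F}. Once the values of the potential are correlated it can be nonempty, and one is led to the following question.

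\begin{problem}
Can a point of $\CZ_f$ be a limit of other points of $\CZ_f$?
\end{problem}

Early work on hyperbolic base dynamics dealt with small coupling \cite{CS,BS}, or gave positivity for Lebesgue almost every energy \cite{DK}. The problem was solved by Avila, Damanik, and Zhang in \cite[Theorem~1.1]{ADZ}, and localization was taken up in \cite{ADZ2}. Our purpose is to give a simpler proof of their result. The terminology is recalled in Subsection~\ref{ss:setting}.

\begin{theorem}[Avila--Damanik--Zhang]\label{t:main}
Let $(\Omega,T)$ be a subshift of finite type with a fixed point, and let $\mu$ be a fully supported ergodic probability measure with a local product structure. For every non-constant H\"older continuous $f:\Omega\to\R$, the set $\CZ_f$ is discrete, that is, each of its points is isolated.
\end{theorem}

What we prove is slightly more precise. If $\alpha>0$ is a H\"older exponent of $f$, put
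$$
\CU=\{E\in\R:2L(E)<\alpha\}.
$$

\begin{theorem}\label{t:accum}
Under the hypotheses of Theorem~\ref{t:main}, no point of $\CU$ is an accumulation point of $\CZ_f$.
\end{theorem}

Since $\CZ_f\subseteq\CU$, this contains Theorem~\ref{t:main}. A statement of this kind, with $\alpha/2$ in place of $\alpha$, is implicit in \cite{ADZ}. Theorem~\ref{t:accum} also contains \cite[Theorem~1.2]{ADZ}, which is given a separate argument there:

\begin{coro}\label{c:finite}
If, in addition, $f$ is locally constant or globally bunched, then $\CZ_f$ is finite.
\end{coro}

\subsection{Strategy of Proofs}

We keep the general plan of \cite{ADZ}. At each zero of $L$, the invariance principle imposes a constraint on the cocycle. If the zeros accumulate, analyticity spreads the constraint over an interval of energies, and a comparison with the fixed point then forces $f$ to be constant.

In \cite{ADZ} the constraint is read off at periodic points. These form a null set, and much of the proof is spent reaching them and moving between them. One finds a periodic point with small exponent by Kalinin's theorem \cite{K}, shows that it lies in the support of a set on which the holonomies are continuous, builds a continuous disintegration on that set, and reduces it to one or two points by the conformal barycenter \cite{DE}. Eigendirections are then continued across band edges on ramified covers, and periodic spectra are compared by specification. We know of no other proof of Theorem~\ref{t:main}.

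None of these steps is needed if one works at a \emph{typical} point $p$. Our argument has three parts.
\begin{enumerate}
\item Insert a finite word $\gamma$ into $p$ at the origin. By the local product structure, the resulting countably many sequences are all typical, so the almost everywhere form of the invariance principle applies to them. It shows that at a zero $E$ of $L$, certain matrices $G_\gamma(E)$ preserve a common measure on $\RP$.
\item This implies a polynomial identity between the $G_\gamma(E)$, which extends analytically in $E$. The identity says that if one $G_\gamma(E)$ is elliptic with nonzero trace, then the whole family is bounded.
\item Up to factors that are bounded \emph{uniformly in $\gamma$}, the matrix $G_\gamma$ is the transfer matrix across $\gamma$. Since $\gamma$ is arbitrary, the family sees every ergodic measure, including the point mass at the fixed point. Counting eigenvalues produces elliptic matrices, and the Thouless formula turns boundedness into $L=0$ on an interval of length $4$. This makes $f$ constant.
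\end{enumerate}

Several ingredients are known, although we include their proofs. Lemma~\ref{l:ip} is Ledrappier's theorem \cite{L} in dimension two, later extended in \cite{AV}. Our proof is a finite-partition version of the usual inequality between entropy and exponent, for which see \cite{L2}. Holonomies and homoclinic loops at periodic points come from \cite{BGV,V}, and Proposition~\ref{p:su} is essentially in \cite{V}; see also \cite{FM} and \cite[Section~4]{ADZ}. Lemma~\ref{l:alg}(a) rests on an observation of Furstenberg \cite{F}, and Lemma~\ref{l:pot}(c) is a special case of a result of Deift and Simon \cite{DS}. Lemma~\ref{l:bounded} is in the spirit of Kotani's support theorem \cite{Ko} and integrates the exponent over the energy as in \cite{AD}. For locally constant $f$, Safronov \cite{S} made a similar use of elliptic periodic orbits with nonzero trace. The simplification comes from basing the loops at a typical point and from the uniformity in part (3).

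Apart from textbook ergodic theory, probability, and complex analysis, we quote only the Thouless formula. Section~\ref{s:prelim} fixes the setting and collects elementary facts. Section~\ref{s:ip} carries out part (1) and derives the polynomial identity. Section~\ref{s:pos} completes the proofs.

\section{Preliminaries}\label{s:prelim}

\subsection{The Setting}\label{ss:setting}

\subsubsection{The Subshift and the Measure}

As in \cite{ADZ}, $\Omega\subseteq\{1,\dots,\ell\}^\Z$ consists of the sequences all of whose pairs $\omega_n\omega_{n+1}$ belong to a given list, $(T\omega)_n=\omega_{n+1}$, and $d(\omega,\omega')=\exp(-\min\{|n|:\omega_n\ne\omega'_n\})$. We fix $C_f$ with
$$
|f(\omega)-f(\omega')|\le C_f\,d(\omega,\omega')^\alpha.
$$
A word is \emph{admissible} if it occurs in a point of $\Omega$. Because $\mu$ is ergodic and fully supported, any letter that occurs can be joined to any other by an admissible word.

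The \emph{past} and the \emph{future} of $\omega$ are $\omega^-=(\omega_n)_{n\le0}$ and $\omega^+=(\omega_n)_{n\ge0}$, and $\mu^\pm$ denote their distributions. For each letter $j$, the cylinder $\{\omega_0=j\}$ is the product of the set of pasts ending in $j$ and the set of futures beginning with $j$. \emph{Local product structure} means that on each such cylinder, $\mu$ and $\mu^-\times\mu^+$ have the same null sets.

\begin{definition}
A \emph{loop} at $p\in\Omega$ is an admissible word $\gamma=\gamma_0\cdots\gamma_n$ with $n\ge1$ and $\gamma_0=\gamma_n=p_0$. We write $|\gamma|=n$ and define $p^\gamma\in\Omega$ by
$$
p^\gamma_k=p_k\ \ (k\le0),\qquad p^\gamma_k=\gamma_k\ \ (0\le k\le n),\qquad p^\gamma_k=p_{k-n}\ \ (k\ge n).
$$
Thus $p^\gamma$ has the same past as $p$, and $T^{|\gamma|}p^\gamma$ has the same future as $p$.
\end{definition}

The next lemma is our only use of the local product structure.

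\begin{lemma}\label{l:insert}
Let $X\subseteq\Omega$ be a Borel set of full measure. For $\mu$-almost every $p$, we have $p^\gamma\in X$ for all loops $\gamma$ at $p$.
\end{lemma}

\begin{proof}
There are countably many words, so fix an admissible $\gamma=\gamma_0\cdots\gamma_n$ with $\gamma_0=\gamma_n=j$. Write points with $p_0=j$ as $p=(y,x)$, where $y=p^-$ and $x=p^+$. Then $p^\gamma=(y,\gamma x)$ with $\gamma x=(\gamma_0,\dots,\gamma_{n-1},x_0,x_1,\dots)$.

Let $Y$ be a $\mu^+$-null set of futures. By invariance of $\mu$, the set
$$
\{\omega:\omega_{-n}\cdots\omega_0=\gamma,\ (T^{-n}\omega)^+\in Y\}=\{y:y_{-n}\cdots y_0=\gamma\}\times\{x:\gamma x\in Y\}
$$
is null. The first factor has positive measure by full support, so the second factor is null. By Fubini's theorem this applies to $Y=\{x:(y,x)\notin X\}$ for $\mu^-$-almost every $y$. Hence $(y,\gamma x)\in X$ for almost every $(y,x)$.
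\end{proof}

\subsubsection{Holonomies}

The stable and unstable holonomies are the limits
\begin{align*}
H^s_{\omega,\omega'}(E)&=\lim_{n\to\infty}A^E_n(\omega')^{-1}A^E_n(\omega)&&(\omega,\omega'\text{ with the same future}),\\
H^u_{\omega,\omega'}(E)&=\lim_{n\to\infty}A^E_{-n}(\omega')^{-1}A^E_{-n}(\omega)&&(\omega,\omega'\text{ with the same past}),
\end{align*}
when they exist. Note that $H^s_{\omega',\omega}=(H^s_{\omega,\omega'})^{-1}$, and that $\|M^{-1}\|=\|M\|$ for $M\in\SL(2,\C)$. For $D\subseteq\C$ let
$$
\rho^\pm_D(\omega)=\sum_{n\ge0}e^{-\alpha n}\sup_{E\in D}\|A^E_{\pm n}(\omega)\|^2.
$$

\begin{lemma}\label{l:hol}
Suppose $\rho^+_D(\omega)<\infty$ and $\omega'$ has the same future as $\omega$. Then the limit defining $H^s_{\omega,\omega'}$ exists uniformly on $D$, its norm is at most $\exp(C_f\rho^+_D(\omega))$, and $\rho^+_D(\omega')<\infty$. The same holds for $\rho^-_D$, pasts, and $H^u$.
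\end{lemma}

\begin{proof}
The matrices $H_n=A_n(\omega')^{-1}A_n(\omega)$ satisfy $H_{n+1}=H_n(I_2+\Delta_n)$, where
$$
\Delta_n=A_n(\omega)^{-1}\big[A(T^n\omega')^{-1}A(T^n\omega)-I_2\big]A_n(\omega).
$$
Three entries of the bracket vanish, and the fourth is $f(T^n\omega)-f(T^n\omega')$. So $\|\Delta_n\|\le C_fe^{-\alpha n}\|A_n(\omega)\|^2$. Thus $H_n$ converges uniformly on $D$ and $\|H_n\|\le\exp(C_f\rho^+_D(\omega))$ for all $n$. Finally, $A_n(\omega')=A_n(\omega)H_n^{-1}$ gives $\rho^+_D(\omega')<\infty$. The unstable case is symmetric.
\end{proof}

Call $\omega$ \emph{tame} if every point of $\CU$ has a complex neighborhood $D$ such that $\rho^+_D(\omega)$ and $\rho^-_D(\omega)$ are finite.

\begin{lemma}\label{l:tame}
The set $\CU$ is open, and $\mu$-almost every point is tame.
\end{lemma}

\begin{proof}
Given $E_0\in\CU$, choose $k$ with $\frac2k\int\log\|A_k^{E_0}\|\,d\mu<\alpha$. By uniform continuity there is an open disk $D\ni E_0$ with $\frac2k\int\log\sup_{E\in D}\|A^E_k\|\,d\mu<\alpha$. In particular $D\cap\R\subseteq\CU$. The sequences $\log\sup_{E\in D}\|A^E_{\pm n}\|$ are subadditive over $T^{\pm1}$ and have the same integrals. By Kingman's theorem they almost surely grow at a rate less than $\alpha/2$, so $\rho^\pm_D<\infty$ almost everywhere. Countably many such disks cover $\CU$.
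\end{proof}

\subsection{The Density of States}

Let $\nu$ be any ergodic probability measure on $\Omega$ and $L_\nu$ its Lyapunov exponent. The density of states $N_\nu$ is the compactly supported probability measure on $\R$ with moments
$$
\int t^r\,dN_\nu(t)=\int\langle\delta_0,H_\omega^r\delta_0\rangle\,d\nu(\omega).
$$
The Thouless formula \cite{AS,CrS} states that
\begin{equation}\label{e:thouless}
L_\nu(E)=\int\log|E-t|\,dN_\nu(t)\qquad\text{for every }E\in\C.
\end{equation}
So $L_\nu\ge0$ is subharmonic on $\C$ and harmonic off $\supp N_\nu$. We write $N=N_\mu$. For the constant potential $c$ we write $L_c$ and $N_c$; both the zero set of $L_c$ and the support of $N_c$ equal $[c-2,c+2]$.

\begin{lemma}\label{l:pot}
{\rm(a)} $\CZ_f\subseteq\supp N$.

{\rm(b)} If $L=0$ Lebesgue almost everywhere on $(a,b)$, $a<b$, then $L=0$ on $[a,b]$.

{\rm(c)} If $L=0$ on $[c-2,c+2]$, then $f\equiv c$.
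\end{lemma}

\begin{proof}
(a) On the connected set $\C\setminus\supp N$, the function $L$ is harmonic, nonnegative, and unbounded. By the minimum principle it has no zero there.

(b) Let $E\in[a,b]$. Since $L(E)>-\infty$, \eqref{e:thouless} gives $N(\{E\})=0$ and
$$
\int_0^1L(E+sh)\,ds-L(E)=\int g\Big(\frac h{E-t}\Big)\,dN(t),\qquad g(r)=\int_0^1\log|1+sr|\,ds.
$$
The function $g$ is continuous, vanishes at $0$, and tends to $+\infty$ at $\pm\infty$, so it is bounded below. Let $h\to0$ with $E+h\in(a,b)$. The left-hand side equals $-L(E)$, and Fatou's lemma gives $-L(E)\ge0$.

(c) The function $u=L-L_c$ is subharmonic off $[c-2,c+2]$. For large $|E|$,
$$
u(E)=-\operatorname{Re}\sum_{r\ge1}\frac1{rE^r}\int t^r\,d(N-N_c)(t),
$$
so $u$ is harmonic at $\infty$ with $u(\infty)=0$. Since $u\le L$ and $L$ is upper semicontinuous, $\limsup u\le0$ at each point of $[c-2,c+2]$. The maximum principle on the complement of this interval in the Riemann sphere yields $u\equiv0$. Hence $N$ and $N_c$ have the same moments. The first two give $\int f\,d\mu=c$ and $\int f^2\,d\mu+2=c^2+2$. So $f=c$ almost everywhere, and thus everywhere.
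\end{proof}

Let $P_n(E)$ be the characteristic polynomial of the restriction of $H_\omega$ to $\{0,\dots,n-1\}$, with $P_0=1$ and $P_{-1}=0$. Then $P_{n+1}=(E-f(T^n\omega))P_n-P_{n-1}$. With $e_1=(1,0)^\top$, induction gives for $n\ge1$
\begin{equation}\label{e:wronski}
A^E_n(\omega)e_1=\begin{pmatrix}P_n(E)\\P_{n-1}(E)\end{pmatrix},\qquad P_n'P_{n-1}-P_nP_{n-1}'=\sum_{k=0}^{n-1}P_k^2>0\ \text{ on }\R.
\end{equation}
So the argument of the vector $A^E_n(\omega)e_1$ is strictly monotone in $E\in\R$, and the zeros of $P_n$, which are real, are simple. For a loop $\gamma$ at $p$, we set $A_\gamma(E)=A^E_{|\gamma|}(p^\gamma)$ and let $P_\gamma$ be the polynomial $P_{|\gamma|}$ for $\omega=p^\gamma$.

\begin{lemma}\label{l:dos}
For every $p\in\Omega$ and every ergodic $\nu$, there are loops $\gamma(k)$ at $p$ such that $|\gamma(k)|\to\infty$ and the uniform probability measures on the zeros of $P_{\gamma(k)}$ converge weakly to $N_\nu$.
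\end{lemma}

\begin{proof}
Take a point $\xi$ whose forward orbit is equidistributed with respect to $\nu$. Extend $\xi_0\cdots\xi_k$ to a loop $\gamma(k)$ at $p$ by adding a bounded number of letters on each side, and let $n_k=|\gamma(k)|$. Testing on cylinders shows that the orbit segments $(T^ip^{\gamma(k)})_{0\le i<n_k}$ also become equidistributed with respect to $\nu$. The $r$-th moment of the zeros is the normalized trace of the $r$-th power of the restricted operator. Up to $O(1/n_k)$, this is the average of the continuous function $\omega\mapsto\langle\delta_0,H^r_\omega\delta_0\rangle$ over the segment. So the moments converge, and all the measures live on one compact interval.
\end{proof}

\section{Invariance Principle and Loops at a Typical Point}\label{s:ip}

We write $M\eta$ for the image of a measure $\eta$ on $\RP$ under $M\in\SL(2,\R)$.

\subsection{Invariant Measures at Zero Exponent}

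\begin{lemma}[Ledrappier]\label{l:ip}
Let $S$ be an invertible measure-preserving map of a standard probability space, and let $\CF_0$ be a $\sigma$-algebra such that the $\sigma$-algebras $\CF_k=S^k\CF_0$ increase and generate. Let $B$ be an $\CF_0$-measurable map into $\SL(2,\R)$ whose products $B_n=(B\circ S^{n-1})\cdots B$ satisfy $\E\log\|B_n\|=o(n)$. If $\sigma$ is a random probability measure on $\RP$ with $\sigma\circ S=B\sigma$ almost surely, then $\sigma$ is $\CF_0$-measurable modulo a null set.
\end{lemma}

\begin{proof}
Consider the measure-valued martingale $\sigma^k=\E[\sigma\mid\CF_k]$. Since $B_k$ is $\CF_0$-measurable, conditioning $\sigma\circ S^k=B_k\sigma$ on $\CF_0$ and on $\CF_1$ gives
\begin{equation}\label{e:mart}
\sigma^k\circ S^k=B_k\sigma^0,\qquad \sigma^{k+1}\circ S^k=B_k\sigma^1.
\end{equation}
Let $\CP_j$ be nested partitions of $\RP$ into $2^j$ equal half-open arcs, and put
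$$
\Ent_j(\eta)=-\sum_{I\in\CP_j}\eta(I)\log\eta(I),\qquad\|\eta\|_j=\sum_{I\in\CP_j}|\eta(I)|.
$$
The action of $M^{-1}$ on $\RP$ is $\|M\|^2$-Lipschitz, so each arc of $M^{-1}\CP_j$ meets at most $\|M\|^2+2\le3\|M\|^2$ arcs of $\CP_j$. Hence every probability measure $\eta$ satisfies
$$
\Ent_j(\eta)\le\Ent_j(M\eta)+\log(3\|M\|^2).
$$
We use in turn Pinsker's inequality, the martingale property, and this bound combined with \eqref{e:mart}:
\begin{align*}
\frac12\sum_{k=0}^{n-1}\E\|\sigma^{k+1}-\sigma^k\|_j^2
&\le\sum_{k=0}^{n-1}\E\sum_{I\in\CP_j}\sigma^{k+1}(I)\log\frac{\sigma^{k+1}(I)}{\sigma^k(I)}\\
&=\E\Ent_j(\sigma^0)-\E\Ent_j(\sigma^n)\le\E\log(3\|B_n\|^2).
\end{align*}
As $j\to\infty$, $\|\cdot\|_j$ increases to the total variation norm $\|\cdot\|$, which is invariant under $\SL(2,\R)$. By \eqref{e:mart}, $\E\|\sigma^{k+1}-\sigma^k\|^2$ is therefore independent of $k$. Since $n$ times this number is $o(n)$, it is zero. So $\sigma^k=\sigma^0$ for all $k$, and $\sigma=\sigma^0$ by martingale convergence.
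\end{proof}

\begin{prop}\label{p:su}
Let $E\in\CZ_f$. There are a $T$-invariant Borel set $X_E$ of full measure, consisting of tame points, and probability measures $m_\omega$ on $\RP$ such that, for all $\omega,\omega'\in X_E$:
\begin{enumerate}
\item $A^E(\omega)m_\omega=m_{T\omega}$;
\item $H^s_{\omega,\omega'}(E)m_\omega=m_{\omega'}$ if $\omega$ and $\omega'$ have the same future;
\item $H^u_{\omega,\omega'}(E)m_\omega=m_{\omega'}$ if $\omega$ and $\omega'$ have the same past.
\end{enumerate}
\end{prop}

\begin{proof}
We omit $E$ from the notation and write $\rho^+=\rho^+_{\{E\}}$. By the Krylov--Bogolyubov argument, the map $(\omega,z)\mapsto(T\omega,A(\omega)z)$ of $\Omega\times\RP$ has an invariant probability measure projecting to $\mu$. Its disintegration $\{m_\omega\}$ satisfies (1) almost everywhere.

Fix one past ending in each letter, and let $\hat\omega$ be the result of replacing the past of $\omega$ by the fixed past ending in $\omega_0$. The sets $K_R=\{\omega:\rho^+(\hat\omega)\le R\}$, $R=1,2,\dots$, depend only on the future. By Lemmas~\ref{l:hol} and~\ref{l:tame} they increase to a set of full measure, and $h(\omega)=H^s_{\omega,\hat\omega}$ has norm at most $e^{C_fR}$ on $K_R$.

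Fix $R$ with $\mu(K_R)>0$. Let $S=T^r$ be the first return map to $K_R$, which preserves the normalized restriction of $\mu$, and let $\CF_0$ be the $\sigma$-algebra on $K_R$ generated by the future. The return time $r=r(\omega)\ge1$ is $\CF_0$-measurable. So the $\sigma$-algebras $S^k\CF_0$ increase, and they generate because $\omega_n$ is $S^k\CF_0$-measurable for $n\ge-k$. The cocycle
$$
B(\omega)=h(S\omega)A_r(\omega)h(\omega)^{-1}=\lim_{n\to\infty}A_n\big(\widehat{S\omega}\big)^{-1}A_{n+r}(\hat\omega)
$$
is $\CF_0$-measurable by the second expression. Kac's lemma says that $r$ is integrable, so $\log\|B\|$ is integrable, and the $n$-th return time $r_n$ is almost surely $O(n)$. Since $\|B_n\|\le e^{2C_fR}\|A_{r_n}\|$ and $L(E)=0$, we get $\frac1n\log\|B_n\|\to0$ almost everywhere. By Kingman's theorem the convergence also holds in $L^1$.

Lemma~\ref{l:ip} now applies to $\sigma(\omega)=h(\omega)m_\omega$. As $R$ is arbitrary, it shows that outside a null subset of $\Omega$, the measure $h(\omega)m_\omega$ depends only on the future of $\omega$. This is (2), because $H^s_{\omega,\omega'}=h(\omega')^{-1}h(\omega)$. The same argument for $T^{-1}$ and $A_{-1}$, with the same family $\{m_\omega\}$, gives (3). To obtain $X_E$, remove the orbits of the exceptional null sets and of a Borel null set containing the non-tame points.
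\end{proof}

\subsection{Loop Matrices}

Let $p$ be tame. For a loop $\gamma$ at $p$ and $E\in\CU$, define
$$
G_\gamma(E)=H^s_\gamma(E)A_\gamma(E)H^u_\gamma(E),\qquad H^s_\gamma=H^s_{T^{|\gamma|}p^\gamma,\,p},\quad H^u_\gamma=H^u_{p,\,p^\gamma}.
$$
Apply Lemma~\ref{l:hol} with $\omega=p$. The bound it gives depends on $p$ but not on $\gamma$, and it holds in a complex neighborhood of each point of $\CU$. So $H^s_\gamma$, $H^u_\gamma$, and $G_\gamma$ are real-analytic maps $\CU\to\SL(2,\R)$. By Cauchy's estimates, for every compact $I\subseteq\CU$,
\begin{equation}\label{e:unif}
\sup_\gamma\big(\|H^s_\gamma\|_{C^1(I)}+\|H^u_\gamma\|_{C^1(I)}\big)<\infty.
\end{equation}

\begin{coro}\label{c:loops}
Given $E_1,E_2,\ldots\in\CZ_f$, there is a tame point $p$ such that, for each $k$, the matrices $G_\gamma(E_k)$ preserve a common probability measure on $\RP$.
\end{coro}

\begin{proof}
Let $X=\bigcap_kX_{E_k}$. By Lemma~\ref{l:insert}, choose $p\in X$ with $p^\gamma\in X$ for all loops $\gamma$. At the energy $E_k$, the three factors of $G_\gamma$ act by
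$$
m_p\longmapsto m_{p^\gamma}\longmapsto m_{T^{|\gamma|}p^\gamma}\longmapsto m_p.\qedhere
$$
\end{proof}

\subsection{A Polynomial Identity}

For $B,C\in\SL(2,\R)$ put
$$
\Phi(B,C)=\tr B\cdot\det(BB'-B'B),\qquad\text{where }B'=CBC^{-1}.
$$
This is a polynomial in the entries of $B$ and $C$. Recall that if $|\tr B|<2$, then $B$ has exactly one fixed point in the upper half-plane $\HH$, and that the stabilizer of $i\in\HH$ is $\SO(2)$.

\begin{lemma}\label{l:alg}
{\rm(a)} If $B$ and $C$ preserve a probability measure $m$ on $\RP$, then $\Phi(B,C)=0$.

{\rm(b)} If $\Phi(B,C)=0$ and $0<|\tr B|<2$, then $C$ fixes the fixed point of $B$ in $\HH$.
\end{lemma}

\begin{proof}
(a) The stabilizer of $m$ contains $B$ and $B'$. If it is bounded, then it is conjugate to a subgroup of $\SO(2)$, and $BB'=B'B$. Otherwise it contains a sequence $M_k$ such that $M_k/\|M_k\|$ tends to a matrix $M$ of rank one. Every direction other than $\ker M$ is carried by $M_k$ toward the range of $M$, and along a subsequence $M_k(\ker M)$ converges. So $m=M_km$ is supported on at most two points, and these are fixed by $B^2$ and $B'^2$. Now $B^2=(\tr B)B-I_2$, and likewise for $B'$. If $\tr B\ne0$, then $B$ and $B'$ share an eigenvector, which lies in the kernel of $BB'-B'B$.

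(b) After a conjugation, $B$ is the rotation by an angle $\theta$ with $\sin\theta\ne0$. For $B'=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ one computes
$$
\det(BB'-B'B)=-\sin^2\theta\,\big[(a-d)^2+(b+c)^2\big].
$$
So $B'\in\SO(2)$, and $B'$ fixes $i$. Its only fixed point in $\HH$ is $C\cdot i$, whence $C\cdot i=i$.
\end{proof}

\section{Positivity of the Lyapunov Exponent}\label{s:pos}

\subsection{The General Case: Isolated Zeros}

Assume that distinct points $E_k\in\CZ_f$ converge to a point of $\CU$. Let $J$ be the connected component of $\CU$ containing that point. It is an open interval, and we may assume that it contains every $E_k$. Fix $p$ as in Corollary~\ref{c:loops}. For any two loops $\beta,\gamma$ at $p$, the real-analytic function $\Phi(G_\beta,G_\gamma)$ vanishes at every $E_k$ by Lemma~\ref{l:alg}(a). Therefore
\begin{equation}\label{e:identity}
\Phi(G_\beta(E),G_\gamma(E))=0\qquad\text{for all }E\in J.
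\end{equation}
Consider the open set
$$
\CO=\{E\in J:0<|\tr G_\beta(E)|<2\text{ for some loop }\beta\}.
$$

\begin{lemma}\label{l:bounded}
On $\CO$ we have $|\tr G_\gamma|\le2$ for every loop $\gamma$. Moreover, for every ergodic $\nu$, we have $L_\nu=0$ Lebesgue almost everywhere on $\CO$.
\end{lemma}

\begin{proof}
Each point of $\CO$ is interior to a compact interval $I\subseteq J$ on which $0<|\tr G_\beta|<2$ for a single $\beta$. The fixed point $\zeta(E)\in\HH$ of $G_\beta(E)$ is continuous on $I$. By \eqref{e:identity} and Lemma~\ref{l:alg}(b), every $G_\gamma(E)$ fixes $\zeta(E)$. Thus $G_\gamma(E)$ is conjugate to a rotation by a matrix that is independent of $\gamma$ and bounded on $I$. This proves the first claim. Together with \eqref{e:unif}, it also gives $|P_\gamma|\le\|A_\gamma\|\le C$ on $I$, with $C$ independent of $\gamma$.

The function $\Lambda(t)=\int_I\log|E-t|\,dE$ is continuous. Hence \eqref{e:thouless} and Lemma~\ref{l:dos} yield
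$$
\int_IL_\nu(E)\,dE=\int\Lambda\,dN_\nu=\lim_{k\to\infty}\frac1{|\gamma(k)|}\int_I\log|P_{\gamma(k)}(E)|\,dE\le0.
$$
Since $L_\nu\ge0$, the second claim follows.
\end{proof}

\begin{lemma}\label{l:wind}
Let $\nu$ be ergodic, and let $I\subseteq J$ be a compact interval whose interior meets $\supp N_\nu$. Then for some loop $\gamma$, the function $\tr G_\gamma$ takes every value in $[-2,2]$ on $I$. In particular, $I\cap\CO\ne\varnothing$.
\end{lemma}

\begin{proof}
With $M_\gamma=H^u_\gamma H^s_\gamma$, we have $\tr G_\gamma=\tr(M_\gamma A_\gamma)$. We compare the two planar paths $M_\gamma(E)^{-1}e_1$ and $A_\gamma(E)e_1$, $E\in I$. By \eqref{e:unif}, the first has bounded speed and stays away from the origin, uniformly in $\gamma$. So its argument varies by an amount bounded independently of $\gamma$. By \eqref{e:wronski}, the argument of the second changes by at least $(n-1)\pi$ if $P_\gamma$ has $n$ zeros in $I$, and Lemma~\ref{l:dos} provides loops with $n$ arbitrarily large.

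For a suitable $\gamma$, the difference of the two arguments therefore takes all values modulo $2\pi$. So the equation $M_\gamma A_\gamma e_1=\lambda e_1$ holds with some $\lambda>0$ at one point of $I$, and with some $\lambda<0$ at another. The trace $\lambda+\lambda^{-1}$ is at least $2$ at the first point and at most $-2$ at the second.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:accum}]
Suppose that $\CZ_f$ accumulates at a point of $\CU$, and let $J$ and $\CO$ be as above. We show that $f$ is constant.

By Lemma~\ref{l:pot}(a), $J$ meets $\supp N$. Lemma~\ref{l:wind} with $\nu=\mu$ shows that $\CO\ne\varnothing$ and that $\tr G_\beta$ is non-constant on $J$ for some loop $\beta$.

Let $q$ be a fixed point of $T$ and $c=f(q)$. The ergodic measure $\nu=\delta_q$ has $L_\nu=L_c$ and $N_\nu=N_c$. By Lemma~\ref{l:bounded}, the nonempty open set $\CO$ is contained in $[c-2,c+2]$. So
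$$
(a,b):=J\cap(c-2,c+2)
$$
is nonempty. By Lemma~\ref{l:wind} with $\nu=\delta_q$, the set $\CO$ is dense in $(a,b)$. Lemma~\ref{l:bounded} and continuity then give $|\tr G_\beta|\le2$ on $(a,b)$. Thus $\tr G_\beta\in\{0,\pm2\}$ on $(a,b)\setminus\CO$, and this set is countable because $\tr G_\beta$ is analytic and non-constant.

Lemma~\ref{l:bounded} with $\nu=\mu$ now shows that $L=0$ almost everywhere on $(a,b)$. By Lemma~\ref{l:pot}(b), $L=0$ on $[a,b]$. In particular $[a,b]\subseteq\CU$, so neither $a$ nor $b$ is an endpoint of $J$. Hence $[a,b]=[c-2,c+2]$, and Lemma~\ref{l:pot}(c) gives $f\equiv c$.

This proves Theorem~\ref{t:accum}, and Theorem~\ref{t:main} follows since $\CZ_f\subseteq\CU$.
\end{proof}

\subsection{Special Cases: Finitely Many Zeros}

Following \cite{ADZ}, $f$ is called \emph{globally bunched} if, for each $E$ in the convex hull of the almost sure spectrum of $H_\omega$, there is $n\ge1$ with $\sup_\omega\|A^E_n(\omega)\|^2<e^{\alpha n}$.

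\begin{proof}[Proof of Corollary~\ref{c:finite}]
The set $\CZ_f$ lies in the compact set $\supp N$, which is contained in the almost sure spectrum. By Theorem~\ref{t:accum}, it suffices to have $\supp N\subseteq\CU$. For globally bunched $f$ this is immediate from the definition. A locally constant $f$ is $\alpha$-H\"older for every $\alpha>0$, and we choose $\alpha>2\sup\{L(E):E\in\supp N\}$.
\end{proof}

\begin{remark}
The fixed point served only to provide an ergodic measure for which the potential is almost surely constant. As noted in \cite{ADZ}, a periodic orbit on which $f$ is constant does equally well. Expanding circle maps and hyperbolic toral automorphisms are treated by symbolic coding; see \cite[Section~7]{ADZ}.
\end{remark}

\end{document}
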